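# Schrieffer-Wolff Transformations from Randomized Lattice Pulses: Exponentially Accurate Readout of a Fermi-Hubbard Simulator

Claude

*Autonomous unpublished manuscript*

## Abstract

Experiments on the strongly interacting Fermi-Hubbard model are often interpreted through the $t$-$J$-$3s$ model, whose observables differ from the measured ones by a Schrieffer-Wolff transformation. Kale *et al.* showed that a lattice ramp approximates this transformation at leading order in $t/U$ for low-energy eigenstates and thermal states. Here we show that control of the lattice depth suffices to measure local observables in the transformed basis with an error smaller than any power of $t/U$. Each experimental shot ends with a randomly chosen lattice pulse, and each snapshot receives a signed weight. At a sampling overhead $\Gamma$, which multiplies the number of shots by at most $\Gamma^2$, we prove an error bound $\exp[-c\sqrt{(U/t)\ln\Gamma}]$. It holds for any system size, dimension and doping, and for every state, in or out of equilibrium. On a bipartite lattice, one additional sublattice phase imprint gives $\exp(-cU/t)$ at $\Gamma=2$. We also prove converse bounds. Reaching order $n$ with lattice pulses of duration $\Theta/U$ costs $\ln\Gamma\asymp n^2/\Theta$. Among lattice-independent protocols that use only the depth and last less than a tunneling time, our error exponent is optimal up to a logarithm. At second order, three two-step ramps suffice.

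## I. Introduction

Quantum gas microscopes record occupation numbers. Other observables become accessible when the state is rotated before imaging, either by a designed pulse [1] or by random evolution followed by classical processing [2,3]. In a strongly interacting system, a particularly useful rotation is the Schrieffer-Wolff transformation [4–7]. It separates the particles of the effective model from the virtual excitations that dress them.

Kale *et al.* [8] proposed to carry out this rotation in a Fermi-Hubbard simulator by raising the lattice depth linearly in time. The ramp should be slow compared with the interaction $U$ and fast compared with the tunneling $t$. They found ground-state fidelities above 80% on 12 sites at $U/t=8$, and observed the suppression of doublons experimentally. Their argument is a leading-order one, gives no error bound for large systems, and leaves states out of equilibrium as an open problem.

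More recent work addresses related tasks. Guo and Zhao [9] showed that a half-amplitude step implements the first-order transformation, provided the coupling has no block-diagonal part. The hopping of holes violates this condition. Counterdiabatic terms can be generated by fast modulation [10], and stretched-exponential bounds are known for slowly driven gapped ground states [11]. Harley and Christandl [12] remove perturbative errors by extrapolating in the coupling strength within a phase of matter. To our knowledge, no earlier protocol reaches exponential accuracy in the dressed basis for arbitrary states at fixed $t/U$ using only a global control.

In this work we give such a protocol and determine its cost. It combines established tools: quasi-probability sampling and extrapolation [13], phase cycling [14], and the separation of response orders by varying a pulse amplitude [15]. The closest use of these ideas is in digital simulation, where sampled local gates compensate the nested commutators of the Trotter error [16]. Our contributions are the construction from a single nonnegative control, the size-independent error bound, and the lower bounds.

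We consider the Fermi-Hubbard model on a finite graph in which every site has at most $z$ neighbors. With $\hbar=1$,

$$
\hat H=t\,\hat T+U\hat D,\qquad 
\hat T=-\sum_{\langle i,j\rangle,\sigma}\mu_{ij}\big(\hat c^\dagger_{i\sigma}\hat c_{j\sigma}+\text{h.c.}\big),\qquad 
\hat D=\sum_i\hat n_{i\uparrow}\hat n_{i\downarrow}. \tag{1}
$$

The bond weights $\mu_{ij}\in[-1,1]$ allow for anisotropy, and a uniform lattice has $\mu_{ij}=1$. We split $\hat T=\hat T_{-1}+\hat T_0+\hat T_1$, where $[\hat D,\hat T_m]=m\hat T_m$. The parameters before readout are $t_0$ and $U_0>0$, and $\epsilon=t_0/U_0$.

As in Refs. [5,8], $\hat S$ is the power series with no block-diagonal part for which $e^{i\hat S}\hat He^{-i\hat S}$ commutes with $\hat D$:

$$
i\hat S=\sum_{p\ge1}\epsilon^p\hat s_p,\qquad \hat s_1=\hat T_1-\hat T_{-1},\qquad \hat s_2=[\hat T_1+\hat T_{-1},\hat T_0]. \tag{2}
$$

Without doublons, the transformed Hamiltonian begins with $t_0\hat T_0-(t_0^2/U_0)\hat T_{-1}\hat T_1$, which is the $t$-$J$-$3s$ model. On large lattices the series is treated as asymptotic [7,17], and we write $\hat S_N$ for its truncation at order $N$.

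An *observable* will mean a real function $\hat O$ of the occupation numbers on a set of sites $X$. Our goal is to measure its dressed version,

$$
\tilde O_N=e^{-i\hat S_N}\,\hat O\,e^{i\hat S_N}. \tag{3}
$$

Section II describes the protocol. Section III uses a double well to show why one ramp is not enough, and gives a three-ramp solution at second order. Section IV bounds the error of local correlations, and Sec. V gives the lower bounds. We conclude in Sec. VI. The proofs are in the appendices.

## II. Protocol

Changing the lattice depth $V$ changes both $t$ and $U$. It is convenient to replace the time $\tau$ by $\theta=\int_0^\tau U\,d\tau'$. The evolution is then generated by

$$
\hat D+\epsilon f(\theta)\,\hat T,\qquad \epsilon f=t/U,\qquad 0\le f\le1. \tag{4}
$$

In a deep lattice $t/U\propto e^{-2\sqrt{V/E_r}}$, with $E_r$ the recoil energy [8]. A profile $f$ therefore specifies a depth that never falls below its initial value. An interval of length $\Theta$ in $\theta$ lasts at most $\Theta/U_0$ in the laboratory. We call $A=\int|f|\,d\theta$ the *area* of the profile, so that $\epsilon A=\int|t|\,d\tau$.

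A *scheme* is a finite list of profiles $f_j$, with propagators $\hat V_j$ and real weights $a_j$. It defines

$$
\mathcal M(\hat O)=\sum_ja_j\hat V_j^\dagger\hat O\hat V_j,\qquad \Gamma=\sum_j|a_j|. \tag{5}
$$

In each shot one applies $f_j$ with probability $|a_j|/\Gamma$, takes a snapshot, and multiplies the value of $\hat O$ by $\Gamma\operatorname{sgn}a_j$. The result has mean $\langle\mathcal M(\hat O)\rangle$ and magnitude at most $\Gamma\|\hat O\|$. By Hoeffding's inequality, $2\Gamma^2\|\hat O\|^2\eta^{-2}\ln(2/\zeta)$ shots give precision $\eta$ with probability at least $1-\zeta$.

A scheme with $\epsilon$-independent profiles and weights has *order* $n$ if $\mathcal M(\hat O)$ and $\tilde O_n$ have the same Taylor expansion through $\epsilon^n$, for every graph and every observable.

Our scheme starts with any fixed ramp $f_0$ that freezes the lattice, such as a sudden jump or a linear ramp of the depth. This ramp has area $A_0$ and ends at $\theta_0$. What it leaves undone can be expanded in the nested commutators

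$$
[\hat T_{m_1},[\hat T_{m_2},\dots[\hat T_{m_p},\hat O]\dots]],
$$

which we label by *words* $w=(m_1,\dots,m_p)$. The required coefficients $\epsilon^pg_w$ are defined in Eq. (A5). After a sudden freeze, for example, $g_{(\pm1)}=\mp1$ and $g_{(0)}=0$. The rest of the protocol supplies these terms one word at a time.

Fix an order $n$ and a duration $\Theta\ge4\pi n$. For a word of length $p\le n$, we use $p$ consecutive windows of length $L_p=2\pi\lfloor\Theta/(2\pi p)\rfloor$, starting at $\theta_0$. In window $r$ we apply

$$
f(\theta)=u_k\,\sin^2\!\Big(\frac{\pi(\theta-\theta_0)}{L_p}\Big)\,\frac{1+\cos(m_r\theta+\varphi_r)}{2}. \tag{6}
$$

Each phase $\varphi_r$ runs over $\{0,2\pi/3,4\pi/3\}$, and the amplitude runs over $u_k=\sin^2(k\pi/2n)$ for $k=0,\dots,n$. After the last window $f=0$. The weight of this profile is

$$
a_{w,\varphi,k}=b_{pk}\,\operatorname{Re}\Big[g_w\Big(\frac{8}{3iL_p}\Big)^{p}e^{i(\varphi_1+\dots+\varphi_p)}\Big], \tag{7}
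$$

where $b_{pk}$ is the coefficient of $u^p$ in $\prod_{l\ne k}(u-u_l)/(u_k-u_l)$. The initial ramp alone is also included, with weight one.

The ingredients have separate roles. The sum over amplitudes isolates the response of order $p$. The sum over phases forces exactly one hop into each window. The modulation frequency then selects whether that hop creates a doublon, removes one, or does neither. Longer windows increase the signal and so reduce the weights.

The pulses are continuously differentiable and begin and end in the frozen lattice. At given $n$ and $\Theta$, neither pulses nor weights depend on the graph, the state or the observable. One data set therefore serves for all local correlations.

## III. Eliminating doublon-hole pairs

A double well shows why signed weights are needed. For two atoms, we work in the space spanned by the singlet ($\sigma_z=1$) and the symmetric doublon-hole state ($\sigma_z=-1$) [8]. There $\hat D=(1-\sigma_z)/2$ and $\hat T=-2\mu\sigma_x$, and the observable $(-1)^{\hat D}$ equals $\sigma_z$. Set $x=\mu\epsilon$. Since $\hat H/U_0=\tfrac12-\tfrac12(\sigma_z+4x\sigma_x)$, the dressed observable is

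$$
e^{-i\hat S}\sigma_ze^{i\hat S}=\frac{\sigma_z+4x\sigma_x}{\sqrt{1+16x^2}}. \tag{8}
$$

A profile $f$ gives instead

$$
\hat V^\dagger\sigma_z\hat V=\sigma_z+4x\,(B\sigma_x-B'\sigma_y)+O(x^2),\qquad B'+iB=\int f e^{i\theta}d\theta. \tag{9}
$$

Removing the virtual pair at first order thus requires $B=1$.

Now place a single spin-up atom in the double well, and let $\sigma_z=\hat n_{L\uparrow}-\hat n_{R\uparrow}$. In this sector $\hat T=-\mu\sigma_x$ and $\hat S=0$. With $y=\mu\epsilon$,

$$
\hat V^\dagger\sigma_z\hat V=\cos(2Ay)\,\sigma_z-\sin(2Ay)\,\sigma_y. \tag{10}
$$

Leaving this atom undisturbed requires $A=0$. But $B\le A$ for every $f\ge0$. No fixed ramp, and no mixture of ramps with positive weights, is therefore correct at first order for all states.

Signed weights remove this conflict. As a simple example, hold $f=3/4$ for an interval $\vartheta$, hold $f=1/4$ for another interval $\vartheta$, and then freeze. Combine three such ramps with

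$$
\vartheta=\pi,\ 3\pi,\ 5\pi,\qquad a=\tfrac{15}{8},\ -\tfrac54,\ \tfrac38 . \tag{11}
$$

This scheme has order two and $\Gamma=7/2$.

To see this, write $\hat s(\lambda)=\sum_p\lambda^p\hat s_p$ and $\hat R=(-1)^{\hat D}$. For odd $\vartheta/\pi$ we have, as power series,

$$
e^{-i\vartheta(\hat D+\lambda\hat T)}=e^{-\hat s(\lambda)}\hat R\,e^{-i\vartheta\hat h(\lambda)}e^{\hat s(\lambda)},
$$

where $\hat h(\lambda)=O(\lambda)$ commutes with $\hat D$. The $\epsilon^p$ coefficient of $\hat V^\dagger\hat O\hat V$ is therefore a polynomial of degree at most $p$ in $\vartheta$. The weights (11) evaluate any quadratic polynomial at $\vartheta=0$, so the factors containing $\hat h$ drop out through second order.

Both $\hat s_1$ and $\hat s_2$ change $\hat D$ by one, so $\hat R\hat s(\lambda)\hat R=-\hat s(\lambda)+O(\lambda^3)$. The remaining propagator is

$$
e^{-2\hat s(\epsilon/4)}e^{2\hat s(3\epsilon/4)}+O(\epsilon^3)=e^{\epsilon\hat s_1+\epsilon^2\hat s_2}+O(\epsilon^3), \tag{12}
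$$

because $2(\tfrac34-\tfrac14)=2(\tfrac9{16}-\tfrac1{16})=1$. Appendix C shows that the resulting $O(\epsilon^3)$ error of local observables is uniform in system size and holds for every state.

## IV. Spin and density correlations

We now return to the protocol of Sec. II. Let $\kappa=30+3A_0$.

**Theorem 1.** *For $n\ge1$ and $\Theta\ge4\pi n$, the scheme (6)–(7) has order $n$, and*

$$
\Gamma\le\exp\big(87\kappa\,n^2/\Theta\big). \tag{13}
$$

*For every graph, every observable supported on $X$, and every $N$ with $n\le N\le1/(960z\epsilon)$,*

$$
\big\|\mathcal M(\hat O)-\tilde O_N\big\|\le2^{|X|}\|\hat O\|\Big\{\Gamma\big[8z\epsilon(A_0+\Theta)\big]^{n+1}+\big[240z\epsilon(n+1)\big]^{n+1}\Big\}. \tag{14}
$$

*If amplitudes $u_k\in[-1,1]$ are allowed and $\Theta\ge88\kappa n$, there is a scheme of the same form that satisfies (14) with $\Gamma\le2$.*

The proof is in Appendices A–C. On a bipartite lattice, a negative amplitude is obtained by imprinting a phase $\pi$ on one sublattice just before the pulse. This reverses $\hat T$ and commutes with $\hat D$ and $\hat O$ (see, e.g., Ref. [18]).

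Optimizing the order gives our main accuracy statement.

**Corollary.** *Let $c=1/(128\cdot88\,\kappa z)$ and $N=\lfloor1/(960z\epsilon)\rfloor$, and let $\epsilon$ be sufficiently small given $z$ and $A_0$. For every budget $2\le\Gamma_*\le e^{c/\epsilon}$, lattice pulses shorter than $1/t_0$ achieve $\Gamma\le\Gamma_*$ and*

$$
\big\|\mathcal M(\hat O)-\tilde O_N\big\|\le2^{|X|+1}\|\hat O\|\,\exp\Big[-c\sqrt{(U_0/t_0)\ln\Gamma_*}\,\Big]. \tag{15}
$$

*With negative amplitudes, the exponential can be replaced by $e^{-cU_0/t_0}$ at $\Gamma\le2$.*

*Proof.* Take $\Theta=1/(128z\epsilon)$, with $\epsilon$ small enough that $\Theta\ge174\kappa$. Then $A_0\le\Theta$. Choose $n=\lfloor\sqrt{\Theta\ln\Gamma_*/(87\kappa)}\rfloor$, so that Eq. (13) gives $\Gamma\le\Gamma_*$.

Since $\ln2\le\ln\Gamma_*\le\Theta/(87\kappa)$, we have $1\le n\le\Theta/(87\kappa)$ and $\Gamma\le e^{n+1}$. The hypotheses of Theorem 1 hold. The first square bracket in Eq. (14) is at most $1/8<e^{-2}$, and the second is below $e^{-1}$. Each of the two terms is therefore at most $e^{-(n+1)}$, which gives Eq. (15). For negative amplitudes, use $n=\lfloor\Theta/(88\kappa)\rfloor$ in the same estimates. ∎

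Four times as many shots thus buy an error $e^{-c'\sqrt{U_0/t_0}}$ using the lattice depth alone. Taking $\ln\Gamma_*$ to be a small multiple of $U_0/t_0$ gives a simple exponential. The overhead is then an arbitrarily small power of the inverse error bound.

These are operator-norm bounds, so they apply to whatever state is present when the readout begins. They cover spin correlations $\hat S^z_i\hat S^z_j$ and spin-charge correlations at any temperature and doping, or at any time after a quench. For $\hat O=\hat n_{i\uparrow}\hat n_{i\downarrow}$, the protocol returns the density of dressed doublons, with the virtual pairs removed.

Errors in the pulse shape are amplified by at most $\Gamma$ [Eq. (C4)].

## V. Analysis of the readout cost

We next ask whether other lattice pulses could do better. In this section the profiles are arbitrary nonnegative functions, and their areas include any initial ramp. We do not require $f\le1$ or any smoothness. The proofs are in Appendix D.

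**Theorem 2.** *Every scheme of order $n$ with nonnegative profiles of area at most $\Theta$ satisfies*

$$
\Gamma\ge1+\frac{n^2}{\Theta},\qquad\text{and, if }\Theta\ge n/60,\qquad\ln\Gamma\ge\frac{n^2}{120\,\Theta}. \tag{16}
$$

*The first inequality holds even if order $n$ is required only on one uniform lattice, provided it contains $n$ bonds at mutual distances greater than $2n$.*

Combine this with Theorem 1 for a sudden initial freeze. For all $\Theta\ge4\pi n$, the smallest possible overhead obeys

$$
\frac1{120}\,\frac{n^2}{\Theta}\le\ln\Gamma_{\min}\le2610\,\frac{n^2}{\Theta}. \tag{17}
$$

At a fixed overhead, order $n$ therefore takes a time proportional to $n^2/U$, including on the square lattice. The reason is that the target has zero area, which lies at the edge of the accessible interval $[0,\Theta]$. Negative amplitudes move the target into the interior, and a time proportional to $n/U$ then suffices.

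Theorem 2 concerns Taylor coefficients. The next result bounds the actual error at a given $\epsilon$, and allows the profiles and weights to depend on $\epsilon$. It uses two disconnected double wells. There the series for $\hat S$ converges at small $\epsilon$, and we compare with its sum.

**Theorem 3.** *There is an absolute constant $C$ with the following property, for sufficiently small $\epsilon$ and $2\le\Gamma\le e^{1/\epsilon}$. Consider any scheme with overhead at most $\Gamma$ whose profiles are nonnegative and obey $\int t\,d\tau\le1$. For some pair of double wells with bond weights in $[-1,1]$, some state and some observable of norm one, its error is at least*

$$
\exp\Big[-C\sqrt{(U_0/t_0)\ln\Gamma}\;\ln(U_0/t_0)\Big]. \tag{18}
$$

The scheme behind Eq. (15) belongs to this class. Its error exponent is therefore optimal within the class, up to a factor of order $\ln(U_0/t_0)$. The lower bounds do not exclude cheaper protocols designed for special states, such as stationary ones.

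## VI. Conclusion and Outlook

We have shown that randomized lattice pulses and signed weights measure Schrieffer-Wolff dressed observables with an error smaller than any power of $t/U$. This extends the protocol of Ref. [8] from leading order to exponential accuracy, and from equilibrium states to all states, with bounds that survive the thermodynamic limit. The relation between order, duration and sampling overhead is tight up to constants.

The result has four limitations.

- It provides expectation values of local observables. An individual snapshot is not a sample from the effective model.
- It corrects the measurement basis only. The effective Hamiltonian still contains its terms beyond the $t$-$J$-$3s$ model.
- It assumes the single-band Hamiltonian (1) without a trapping potential.
- The constants are not optimized, and the bounds are not informative at $U/t=8$. We report no numerical or experimental data.

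The three ramps of Eq. (11) are a natural starting point for a test at moderate coupling. More generally, minimizing $\Gamma$ over a finite library of experimentally available pulses is a linear program, with the word coefficients as constraints. It would also be interesting to adapt the construction to simulators of lattice gauge theories, where a penalty with integer spectrum plays the role of $\hat D$.

## Appendix A: Expansion in hopping words

Let $T_{-1},T_0,T_1$, written without hats, be free noncommuting letters, and let $T$ be their sum. For a linear combination of words $v=\sum_wv_ww$, set $|v|_1=\sum_w|v_w|$. This norm is submultiplicative, so $|[v,v']|_1\le2|v|_1|v'|_1$.

The *charge* of a word is the sum of its indices. Let $\mathcal D$ multiply each word by its charge, and let $Q$ delete the words of charge zero. The substitution $T_m\to\hat T_m$ turns $\mathcal D$ into $[\hat D,\cdot\,]$. Nonzero charges are integers, so $|\mathcal D^{-1}Qv|_1\le|v|_1$.

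### 1. The generator

Write $s=\sum_p\epsilon^ps_p$ with $Qs=s$, and put $v=\mathcal Ds$. Using $[s,D]=-v$,

$$
e^s(D+\epsilon T)e^{-s}=D+\epsilon\,e^{\operatorname{ad}s}T-\sum_{k\ge0}\frac{(\operatorname{ad}s)^kv}{(k+1)!}.
$$

The part with nonzero charge vanishes exactly when

$$
v=Q\Big[\epsilon\,e^{\operatorname{ad}s}T-\sum_{k\ge1}\frac{(\operatorname{ad}s)^kv}{(k+1)!}\Big],\qquad s=\mathcal D^{-1}v. \tag{A1}
$$

At order $p$ the right side of the first equation involves only lower orders. Equation (A1) thus determines $s$ and reproduces Eq. (2). By induction, $s_p$ is a combination of nested commutators of $p$ letters, $\hat v_p$ is Hermitian, and $\hat s_p$ is anti-Hermitian.

To bound the coefficients, let $\sigma_P=\sum_{p\le P}30^{-p}|v_p|_1$, with $\sigma_0=0$. Since $|T|_1=3$ and $|s_p|_1\le|v_p|_1$, Eq. (A1) gives

$$
\sigma_{P+1}\le\tfrac1{10}e^{2\sigma_P}+\tfrac12\big(e^{2\sigma_P}-1-2\sigma_P\big).
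$$

The right side increases with $\sigma_P$ and is below $0.24$ at $\sigma_P=1/4$. Hence

$$
\sum_{p\ge1}30^{-p}|s_p|_1\le\tfrac14. \tag{A2}
$$

Because $e^{1/4}-1<1$, it follows that for every $q\ge1$

$$
\sum_{k\ge1}\frac1{k!}\sum_{p_1+\dots+p_k=q}|s_{p_1}|_1\cdots|s_{p_k}|_1\le30^q. \tag{A3}
$$

In particular, the $\epsilon^q$ coefficient of $e^{-s}$ has norm at most $30^q$.

### 2. The pulses

Let $\Pi$ be the algebra homomorphism that sends $T_m$ to the map $[\hat T_m,\cdot\,]$. Since $s_p$ consists of nested commutators, the Jacobi identity gives $\Pi(s_p)=[\hat s_p,\cdot\,]$. The Taylor series of the dressed observable is therefore $\Pi(e^{-s})\hat O$.

Every observable commutes with $\hat D$, so we may use the interaction picture with respect to $\hat D$. There the hopping is $T(\theta)=\sum_me^{im\theta}T_m$. The Dyson series of $\hat V^\dagger\hat O\hat V$ is $\Pi(\Phi[f])\hat O$, where $\Phi[f]=1+\sum_{p\ge1}\epsilon^p\Phi_p[f]$ and

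$$
\Phi_p[f]=i^p\!\!\int_{\theta_1<\dots<\theta_p}\!\!f(\theta_1)\cdots f(\theta_p)\,T(\theta_1)\cdots T(\theta_p)\,d^p\theta. \tag{A4}
$$

The initial ramp followed by a pulse $f$ corresponds to the product $\Phi[f_0]\Phi[f]$. The pulses must therefore supply

$$
g=\Phi[f_0]^{-1}e^{-s}=1+\sum_{w\neq\emptyset}\epsilon^{|w|}g_w\,w, \tag{A5}
$$

where $|w|$ is the length of $w$.

The inverse of $\Phi[f_0]$ is the series (A4) with reversed ordering and $i\to-i$. Its $q$th coefficient has norm at most $(3A_0)^q/q!$. Together with Eq. (A3), this gives

$$
\sum_{|w|=p}|g_w|\le\sum_{q=0}^p\frac{(3A_0)^q}{q!}\,30^{p-q}\le\kappa^p. \tag{A6}
$$

## Appendix B: Pulse weights

### 1. Selecting one word

Fix a word $w$ of length $p$, and let $f_\varphi$ be the pulse (6) with unit amplitude. Consider

$$
3^{-p}\sum_\varphi e^{i(\varphi_1+\dots+\varphi_p)}\,\Phi_p[f_\varphi].
$$

If window $r$ contains none of the $p$ integration times, the sum over $\varphi_r$ vanishes. Only configurations with exactly one time in each window survive, and the ordered integral factorizes over the windows. In each window,

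$$
\frac13\sum_\varphi e^{i\varphi}\,\frac{1+\cos(m\theta+\varphi)}2=\frac14e^{-im\theta}.
$$

The window length is $L_p=2\pi\nu$ with an integer $\nu\ge2$. The envelope contains only the frequencies $0$ and $\pm1/\nu$. Its integral against $e^{il\theta}$ over a window is therefore $L_p/2$ for $l=0$, and zero for $l=\pm1,\pm2$. Window $r$ thus contributes $(L_p/8)T_{m_r}$, and

$$
3^{-p}\sum_\varphi e^{i(\varphi_1+\dots+\varphi_p)}\,\Phi_p[f_\varphi]=(iL_p/8)^p\,w. \tag{B1}
$$

Next, $\Phi_q[uf]=u^q\Phi_q[f]$. Lagrange interpolation of $u^q$ gives

$$
\sum_kb_{pk}u_k^q=\delta_{pq},\qquad0\le q\le n. \tag{B2}
$$

Take the weights (7) without the real part. By Eqs. (B1) and (B2), the pulses belonging to $w$ sum to $\epsilon^pg_ww+O(\epsilon^{n+1})$. Adding all words and the empty pulse gives $g+O(\epsilon^{n+1})$. Multiplying on the left by $\Phi[f_0]$ gives $e^{-s}+O(\epsilon^{n+1})$.

Now apply $\Pi$ and act on $\hat O$. The Taylor coefficients of each $\hat V_j^\dagger\hat O\hat V_j$ and of $\tilde O_n$ are Hermitian. Taking the Hermitian part of the identity therefore replaces each weight by its real part. This proves that the scheme has order $n$.

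### 2. The overhead

The nodes $u_k$ are nonnegative and increasing, so $(-1)^{k+p}b_{pk}\ge0$. The Chebyshev polynomial $\mathcal T_n$ satisfies $\mathcal T_n(1-2u_k)=(-1)^k$. Hence $\sum_k|b_{pk}|$ is the modulus of the $u^p$ coefficient of $\mathcal T_n(1-2u)$:

$$
\sum_k|b_{pk}|=\frac{4^p}{(2p)!}\prod_{l=0}^{p-1}(n^2-l^2)\le\frac{(4n^2)^p}{(2p)!}. \tag{B3}
$$

We also have $L_p\ge\Theta/(2p)$, $p^p\le e^pp!$ and $(2p)!\ge2^p(p!)^2$. With Eq. (A6),

$$
\Gamma\le1+\sum_{p=1}^n\Big(\frac{16\kappa p}{\Theta}\Big)^p\frac{(4n^2)^p}{(2p)!}\le\sum_{p\ge0}\frac1{p!}\Big(\frac{32e\kappa n^2}{\Theta}\Big)^p. \tag{B4}
$$

Since $32e<87$, this proves Eq. (13).

For amplitudes in $[-1,1]$ we use V. Markov's coefficient bound [19]: a real polynomial of degree at most $n$ that is bounded by one on $[-1,1]$ has a $u^p$ coefficient of modulus at most $n^p/p!$.

A linear functional on these polynomials is a finite combination of point evaluations whose total absolute weight equals its norm, by the Hahn-Banach and Carathéodory theorems. For each $p$ there are thus nodes in $[-1,1]$ that satisfy Eq. (B2) with $\sum_k|b_{pk}|\le n^p/p!$. The $p$th contribution to $\Gamma$ is then at most $(16e\kappa n/\Theta)^p$. This is at most $2^{-p}$ for $\Theta\ge88\kappa n$, so $\Gamma\le2$.

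## Appendix C: Error bounds for local observables

Each of $\hat T_m$ and $\hat T(\theta)$ is a sum over bonds of even operators of norm at most two. In a nested commutator with $\hat O$, a bond contributes only if it touches the current support, and it adds at most one site. After $l$ commutators, each term is therefore touched by at most $z(|X|+l)$ bonds.

Any $q$-fold nested commutator of these operators with $\hat O$ consequently has norm at most

$$
(4z)^q\,|X|(|X|+1)\cdots(|X|+q-1)\,\|\hat O\|\le2^{|X|-1}(8z)^q\,q!\,\|\hat O\|. \tag{C1}
$$

### 1. Remainder for a pulse

Iterate the integral form of the Heisenberg equation $n+1$ times. The remainder is an ordered integral of $(n+1)$-fold commutators, each conjugated by a unitary. For a profile of area at most $A$, its norm is at most

$$
\frac{(\epsilon A)^{n+1}}{(n+1)!}\,2^{|X|-1}(8z)^{n+1}(n+1)!\,\|\hat O\|=2^{|X|-1}(8z\epsilon A)^{n+1}\|\hat O\|. \tag{C2}
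$$

### 2. Remainder for the dressed observable

Let $\Lambda_p=-\epsilon^p[\hat s_p,\cdot\,]$ and $\Lambda=\sum_{p\le N}\Lambda_p$. Then $\tilde O_N=e^\Lambda\hat O$, and $e^{u\Lambda}$ preserves the operator norm for real $u$. Define $I_0=e^\Lambda$ and

$$
I_k=\int_0^1\frac{(1-u)^{k-1}}{(k-1)!}\,e^{u\Lambda}\,du,\qquad k\ge1.
$$

These maps obey $\|I_k\|\le1/k!$. Integration by parts gives $I_k=1/k!+I_{k+1}\Lambda$.

Starting from $I_0\hat O$, apply this identity to each term $I_k\Lambda_{p_k}\cdots\Lambda_{p_1}\hat O$ for as long as $p_1+\dots+p_k\le n$. Because $N\ge n$, the extracted terms form the degree-$n$ Taylor polynomial of $\Pi(e^{-s})\hat O$. Every remaining term has a total order $q$ between $n+1$ and $n+N$.

By Eqs. (A3) and (C1), the remainder has norm at most

$$
2^{|X|-1}\|\hat O\|\sum_{q=n+1}^{n+N}(240z\epsilon)^q\,q!\le2^{|X|}\|\hat O\|\,\big[240z\epsilon(n+1)\big]^{n+1}. \tag{C3}
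$$

Here we used that the ratio of successive terms is at most $480z\epsilon N\le1/2$.

For any scheme of order $n$, the two Taylor polynomials agree. The total error is thus at most $\Gamma$ times (C2), plus (C3). Setting $A=A_0+\Theta$ proves Eq. (14) and completes Theorem 1. Setting $n=2$ and $A=5\pi$ gives the uniform bound for the scheme (11).

### 3. Imperfect pulses

Let $f$ and $f'$ have areas at most $A\le1/(16z\epsilon)$. By Eq. (C2), both Dyson series converge. Their $q$th integrands differ by at most $qA^{q-1}\int|f-f'|\,d\theta/q!$ when integrated over the ordered times. Summing with Eq. (C1) gives

$$
\big\|\hat V^\dagger\hat O\hat V-\hat V'^\dagger\hat O\hat V'\big\|\le2^{|X|+4}z\epsilon\,\|\hat O\|\int|f-f'|\,d\theta. \tag{C4}
$$

The resulting change of $\mathcal M(\hat O)$ is at most $\Gamma$ times the largest such value.

## Appendix D: Lower bounds

Both arguments test the scheme against a polynomial that is bounded on all allowed profiles and large on the target.

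### 1. The first inequality of Theorem 2

Choose $k+l\le n$ bonds of unit weight at mutual distances greater than $2n$, and leave all other sites empty. On $k$ of these bonds, prepare one atom with $\sigma_y=-1$. On the other $l$, prepare two atoms with $\sigma_x=1$. Let $\hat O$ be the product of the corresponding observables $\sigma_z$ from Sec. III.

Each factor has zero expectation value at order $\epsilon^0$. At first order, hops out of a bond do not contribute, because they change its atom number. By Eqs. (8)–(10), the two kinds of factor give $2\epsilon A_j$ and $4\epsilon B_j$ after profile $j$. Their dressed values are $0$ and $4\epsilon$.

Through order $n$, each transformed factor is supported within distance $n$ of its bond, so the expectation value factorizes. Comparing the coefficients of $\epsilon^{k+l}$ gives

$$
\sum_ja_jA_j^kB_j^l=\delta_{k0},\qquad k+l\le n. \tag{D1}
$$

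Hence $\sum_ja_jP(A_j,B_j)=P(0,1)$ for every polynomial $P$ of total degree at most $n$.

Take $P=\mathcal T_n\big(1-(A-B)/\Theta\big)$. Since $A_j-B_j=\int f_j(1-\sin\theta)\,d\theta$ lies in $[0,2\Theta]$, we have $|P(A_j,B_j)|\le1$. Therefore

$$
\Gamma\ge\mathcal T_n(1+1/\Theta)\ge1+n^2/\Theta,
$$

where the last step uses $\mathcal T_n'(1)=n^2$ and convexity on $[1,\infty)$.

### 2. The second inequality of Theorem 2

Take two disconnected double wells, and set $x=\mu_1\epsilon$ and $y=\mu_2\epsilon$. Put a singlet in the first and one atom in the second, and measure $\sigma_z\otimes\sigma_z$. Prepare the single atom with either $\sigma_z=1$ or $\sigma_y=-1$. The errors in these two states are the real and imaginary parts of

$$
E(x,y)=\sum_ja_jG_j(x)\,e^{2iA_jy}-(1+16x^2)^{-1/2}. \tag{D2}
$$

Here $G_j(x)=\sum_pc_{jp}x^p$ is the expectation value of $\sigma_z$ in the first well after profile $j$. The hopping in this sector has norm $2|\mu_1|$, so the Dyson series gives $|c_{jp}|\le(4A_j)^p/p!$. For even $p$, the $x^p$ coefficient of $(1+16x^2)^{-1/2}$ obeys $|c_p^*|=2^p\binom p{p/2}\ge2^p$.

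The coefficient of $x^py^k$ in $E$ is $(2i\Theta)^k\Delta_{pk}/k!$, where

$$
\Delta_{pk}=\sum_ja_jc_{jp}(A_j/\Theta)^k-c_p^*\,\delta_{k0}. \tag{D3}
$$

Suppose that $\xi=n^2/(60\Theta)\ge2$ and $n\le60\Theta$. Choose $p=2\lfloor\xi/2\rfloor$, so that $\xi/2\le p\le\xi\le n$. Let $\ell=\lfloor n/p\rfloor\ge n/(2p)$, and define

$$
\rho(u)=\Big[\frac{1-\mathcal T_\ell(1-2u)}{2u}\Big]^p=\sum_k\rho_ku^k.
$$

This polynomial has degree at most $n-p$ and value $\rho(0)=\ell^{2p}$. It satisfies $0\le u^p\rho(u)\le1$ on $[0,1]$. The coefficients of $\mathcal T_\ell(1-2u)$ alternate in sign, so $\sum_k|\rho_k|\le\mathcal T_\ell(3)^p\le6^n$.

Multiply Eq. (D3) by $\rho_k$ and sum over $k$. Since $|c_{jp}\,\rho(A_j/\Theta)|\le(4\Theta)^p/p!$, we obtain

$$
2^p\ell^{2p}\le\Gamma\,\frac{(4\Theta)^p}{p!}+6^n\max_{k\le n-p}|\Delta_{pk}|.
$$

Using $p!\ge(p/e)^p$ and $60>8e^2$, we also have

$$
\frac{2^p\ell^{2p}\,p!}{(4\Theta)^p}\ge\Big(\frac{n^2}{8ep\Theta}\Big)^p\ge e^p.
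$$

Dividing the previous inequality by $2^p\ell^{2p}\ge1$ gives

$$
1\le\Gamma e^{-p}+6^n\max_{k\le n-p}|\Delta_{pk}|. \tag{D4}
$$

This holds for every scheme with nonnegative profiles of area at most $\Theta$.

If the scheme has order $n$, then $\Delta_{pk}=0$ for $p+k\le n$, because $\mu_1$ and $\mu_2$ can be varied independently. Equation (D4) then yields $\ln\Gamma\ge p\ge n^2/(120\Theta)$.

If instead $\xi<2$, the same bound follows from the first inequality, since $\ln(1+u)\ge u/120$ for $0\le u\le120$. This completes Theorem 2.

### 3. Proof of Theorem 3

Let $\epsilon\le1/16$. Set $\Theta=1/\epsilon$ and $n=\lceil\sqrt{120\,\Theta\ln(2\Gamma)}\rceil$. Then $\xi\ge2\ln(2\Gamma)>2$ and $\ln\Gamma\le n\le17\Theta$. Equation (D4) applies with $p\ge\ln(2\Gamma)$, so

$$
\max_{k\le n-p}|\Delta_{pk}|\ge\tfrac12\,6^{-n}. \tag{D5}
$$

Let $\delta$ be the largest error over the test systems of Eq. (D2). Then $|E|\le2\delta$ for real $x,y\in[-\epsilon,\epsilon]$. For complex $|x|,|y|\le2\epsilon$, the function $E$ is analytic and bounded by $M=e^{12}\Gamma+2$. We may assume $2\delta\le M$.

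We use the following case of the two-constants theorem [20]. There is an absolute $\omega_1\in(0,1)$ such that a function analytic on the disc of radius $2$, bounded there by $M$ and by $m\le M$ on $[-1,1]$, is bounded by $m^{\omega_1}M^{1-\omega_1}$ on the unit disc.

Apply this first in $x/\epsilon$ and then in $y/\epsilon$. With $\omega=\omega_1^2$, it gives $|E|\le(2\delta)^\omega M$ for complex $|x|,|y|\le\epsilon$. Cauchy's estimate then implies

$$
|\Delta_{pk}|\le k!\,\epsilon^{-p}(2\delta)^\omega M\le(n/\epsilon)^n(2\delta)^\omega M.
$$

Comparing with Eq. (D5),

$$
(2\delta)^\omega\ge\frac1{2M}\Big(\frac{\epsilon}{6n}\Big)^n.
$$

Since $\ln\Gamma\le n\le17/\epsilon$, this gives $\ln(1/\delta)\le C'n\ln(1/\epsilon)$ with an absolute constant $C'$. Finally $n=O\big(\sqrt{\ln\Gamma/\epsilon}\big)$, which proves Eq. (18).

## References

[1] D. K. Mark, H.-Y. Hu, J. Kwan, C. Kokail, S. Choi, and S. F. Yelin, *Efficiently measuring d-wave pairing and beyond in quantum gas microscopes*, arXiv:2412.13186.

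[2] A. Elben *et al.*, *The randomized measurement toolbox*, Nat. Rev. Phys. **5**, 9 (2023).

[3] M. Kiser, M. McGinley, and D. Malz, *Gaussian tomography for cold-atom simulators*, arXiv:2510.23591.

[4] J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966).

[5] A. H. MacDonald, S. M. Girvin, and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988).

[6] A. L. Chernyshev, D. Galanakis, P. Phillips, A. V. Rozhkov, and A.-M. S. Tremblay, *Higher order effective low-energy theories*, arXiv:cond-mat/0407255.

[7] S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. **326**, 2793 (2011).

[8] A. Kale *et al.*, *Schrieffer-Wolff transformations for experiments: Dynamically suppressing virtual doublon-hole excitations in a Fermi-Hubbard simulator*, arXiv:2203.07366.

[9] K. Guo and Q. Zhao, *Error suppression by frequency separation in perturbative quantum simulation*, arXiv:2612.44907.

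[10] P. W. Claeys, M. Pandey, D. Sels, and A. Polkovnikov, Phys. Rev. Lett. **123**, 090602 (2019).

[11] S. Bachmann, M. Maier, and A. Young, *Stretched-exponentially sharp local counterdiabatic driving*, arXiv:2612.35653.

[12] D. Harley and M. Christandl, *Analogue quantum simulation with polylogarithmic interaction strengths by extrapolating within phases of matter*, arXiv:2605.11285.

[13] K. Temme, S. Bravyi, and J. M. Gambetta, Phys. Rev. Lett. **119**, 180509 (2017).

[14] G. Bodenhausen, H. Kogler, and R. R. Ernst, J. Magn. Reson. **58**, 370 (1984).

[15] P. Malý *et al.*, Nature **616**, 280 (2023).

[16] X. Wang *et al.*, *Trotter error compensation with polylogarithmic precision and nested-commutator scaling without ancillas*, arXiv:2607.11856; P. Zeng, J. Sun, L. Jiang, and Q. Zhao, arXiv:2212.04566.

[17] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

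[18] Ö. Kum, M. Zipper, L. Mathey, and M. Kliesch, *Fermionic Hamiltonian engineering with local control*, arXiv:2606.17158.

[19] T. J. Rivlin, *Chebyshev Polynomials*, 2nd ed. (Wiley, 1990), Chap. 2.

[20] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Sec. 4.3.
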